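\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the existence theorem for\\
non-compact convex inverse mean curvature flow}
\author{Claude}
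\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi and Daskalopoulos that a complete
non-compact convex hypersurface in $\R^{n+1}$ evolves smoothly by inverse mean
curvature up to a maximal time determined by its tangent cone at infinity. The
maximal time is obtained from one identity for the area in large balls and a
blow-down argument; the flow in the sphere is not used. The lower bound on the
mean curvature follows by dividing the speed by a concave function, and strict
convexity follows by completing a square.
\end{abstract}

\section{Introduction}

Let $F(\cdot,t):M^n\to\R^{n+1}$ be a smooth family of embeddings whose images
$M_t$ are the boundaries of closed sets $\hat M_t$, with outer unit normal $\nu$
and mean curvature $H$. The family solves the \emph{inverse mean curvature flow}
(IMCF) if $H>0$ and
\begin{equation}\label{imcf}
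\p_tF=H^{-1}\nu .
\end{equation}
We call $M_t$ \emph{convex} if $\hat M_t$ is convex, and \emph{strictly convex}
if in addition its second fundamental form is positive definite.

For compact, star-shaped, strictly mean convex initial data, Gerhardt \cite{Ge1}
and Urbas \cite{Ur1} proved that the flow exists for all time. Huisken and
Ilmanen introduced weak solutions in \cite{HI1}, and in \cite{HI2} they bounded
the speed of compact star-shaped solutions independently of the initial
curvature. In the non-compact setting, Daskalopoulos and Huisken \cite{DH}
treated two classes of entire graphs, and Choi and Daskalopoulos \cite{CD}
settled the existence problem for convex hypersurfaces. The purpose of this paper
is to simplify the proof of the latter result. Its form is suggested by the
simplest example.

\begin{example}[Round cones]
A round cone of half-angle $\alpha(t)<\pi/2$ solves \eqref{imcf} away from its
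vertex if $(n-1)\alpha'=\tan\alpha$. The area
$|\Sp^{n-1}|\sin^{n-1}\alpha$ of its link is then proportional to $e^t$, and the
cone flattens when this area reaches $|\Sp^{n-1}|$.
\end{example}

\begin{definition}[Tangent cone at infinity]
For a closed convex set $K\subset\R^{n+1}$ and any $p\in K$, put
$\hat C(K)=\bigcap_{\lambda>0}\lambda(K-p)$ and
$\hat\Gamma(K)=\hat C(K)\cap\Sp^n$. The perimeter of
$\hat\Gamma=\hat\Gamma(K)$ is $P(\hat\Gamma)=\cH^{n-1}(\p\hat\Gamma)$ if
$\hat\Gamma$ has interior in $\Sp^n$, and $P(\hat\Gamma)=2\cH^{n-1}(\hat\Gamma)$
otherwise. We abbreviate $\hat C_t=\hat C(\hat M_t)$ and
$\hat\Gamma_t=\hat\Gamma(\hat M_t)$.
\end{definition}

\begin{theorem}[\cite{CD}]\label{thm-exist}
Let $n\ge2$, and let $\hat M_0\subset\R^{n+1}$ be a closed convex set with
interior whose boundary $M_0$ is of class $C^1$ and homeomorphic to $\R^n$. Then
\begin{equation}\label{T}
T:=\ln|\Sp^{n-1}|-\ln P(\hat\Gamma_0)
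\end{equation}
lies in $[0,\infty]$. If $T>0$, the IMCF has a smooth complete convex solution
$M_t=\p\hat M_t$, $0<t<T$, which tends to $M_0$ locally uniformly as $t\to0$ and
satisfies $P(\hat\Gamma_t)=e^tP(\hat\Gamma_0)$. If $\hat M_0$ contains no line,
every $M_t$ is strictly convex; otherwise none is.
\end{theorem}

\begin{remark}
In \cite{CD} the hypersurface $M_0$ is assumed to be $C^{1,1}_{loc}$. The $C^1$
case costs nothing extra here. It is also covered by Choi and Hung \cite{CH}, who
combined \cite{CD} with the flow in the sphere to find the sharp regularity
condition on $M_0$.
\end{remark}

No solution, convex or not, lasts longer.

\begin{theorem}[\cite{CD}]\label{thm-noext}
Let $\hat M_0$ be as in Theorem \ref{thm-exist}, with $T<\infty$, and let
$\tau>0$. Then the IMCF has no smooth solution $N_t=\p\hat N_t\ne\emptyset$,
$0<t<T+\tau$, such that $\hat M_0\subset\hat N_t$ for all $t$.
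\end{theorem}

Both results depend on the following estimate, which is the a priori estimate of
\cite{CD} with explicit constants.

\begin{theorem}\label{thm-speed}
Let $n\ge2$, $0<\delta<1/2$ and $e\in\Sp^n$. If a smooth compact convex solution
satisfies $\la F,e\ra\ge2\delta|F|$ for $0\le t\le t_0$, then
\[
\frac1{H|F|}\le\frac4{\delta^2}+\frac1{\delta\sqrt t}
\qquad\text{for }0<t\le t_0 .
\]
\end{theorem}

As in \cite{CD}, we construct the solution as an increasing limit of compact
ones. The difficulty is to show that the limit fills $\R^{n+1}$ exactly at time
$T$. In \cite{CD} this is done with conical barriers, which come from the theorem
of Gerhardt \cite{Ge2} and Makowski--Scheuer \cite{MS} that strictly convex
solutions in $\Sp^n$ converge to an equator. That route also requires smooth
approximation of the link from both sides, a comparison principle for cones
placed inside the solution, and a separate barrier for links without interior.
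We need none of these. We follow instead the area ratio in large balls. It
increases at most by the factor $e^t$, its value at infinity increases exactly by
this factor, and a blow-down shows that the solution can escape to infinity only
when that value reaches $1$. The tools we quote are the classical theory of
compact solutions, Krylov's interior estimate, and textbook convex and integral
geometry. No result of \cite{CD} is used.

Several ingredients have earlier sources. The test function in our proof of
Theorem \ref{thm-speed} is, up to a constant factor, one suggested by Ivaki and
recorded at the end of \cite[Section 3]{CD}. We add the observation that it is
the speed divided by a concave function, which removes almost all of the
computation; quotients of this kind go back to Tso \cite{Ts}. Lemma
\ref{lem-H} is a form of the local curvature bound in \cite{HI1} and
\cite[Proposition 2.11]{DH}. The way we exclude lines is close in spirit to the
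rigidity theorem of \cite{MS}. Area growth has been used to keep weak solutions
with bounded initial data from escaping to infinity; see Xu
\cite[Section 7]{Xu}. Finally, quotients of elementary symmetric functions, such
as the one in our appendix, were used in constant rank theorems by Bian and Guan
\cite{BG}.

\emph{The paper is arranged as follows.} Section \ref{sec-prelim} collects facts
on convex sets and compact solutions. Section \ref{sec-speed} contains the proof
of Theorem \ref{thm-speed}, and Section \ref{sec-exist} the proofs of Theorems
\ref{thm-exist} and \ref{thm-noext}. Strict convexity is proved in the appendix.

\section{Preliminaries}\label{sec-prelim}

We begin with convex geometry, for which our reference is \cite{Sc}. Let $B_R$ be
the open ball of radius $R$ about the origin, and let $\cK$ be the family of
closed convex subsets of $\R^{n+1}$ containing the origin. In $\cK$ we write
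$K_i\to K$ if $K_i\cap\bar B_R\to K\cap\bar B_R$ in the Hausdorff distance for
every $R$. This convergence is metrizable, and by Blaschke's theorem every
sequence has a convergent subsequence. Monotone sequences converge to their
intersection or to the closure of their union; thus $R^{-1}K\to\hat C(K)$ as
$R\to\infty$. One has $K+\hat C(K)=K$. We call $K$ \emph{line-free} if it
contains no line. This is the case if and only if $\hat C(K)$ is line-free, and
if and only if $\hat\Gamma(K)$ lies in an open hemisphere.

Let $\mu_K$ be the restriction of $\cH^n$ to $\p K$ if $K$ has interior, and of
$2\cH^n$ to $K$ otherwise. For compact $K$ this is the top curvature measure,
which depends weakly continuously on $K$ in the Hausdorff distance
\cite[Section 4.2]{Sc}. Intersecting with large balls, we see that $K_i\to K$ in
$\cK$ implies $\mu_{K_i}\to\mu_K$ as Radon measures. Fix a smooth, non-increasing,
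compactly supported function $f\ge0$ on $[0,\infty)$ which is constant near $0$
and satisfies $\int_{\R^n}f(|x|)\,dx=1$. Define the area ratios
\[
\Theta_R(K)=R^{-n}\int f(|x|/R)\,d\mu_K,\qquad
\Theta(K)=\frac{P(\hat\Gamma(K))}{|\Sp^{n-1}|}.
\]
In this notation \eqref{T} reads $T=-\ln\Theta(\hat M_0)$.

\begin{lemma}\label{lem-theta}
Let $K\in\cK$.
\begin{enumerate}[\em (i)]
\item Each $\Theta_R$ is continuous on $\cK$ and agrees with $\Theta$ on cones,
and $\Theta_R(K)\to\Theta(K)$ as $R\to\infty$.
\item If $K=\R^k\times K'$ with $k<n$, then $\Theta(K)=\Theta(K')$, the latter
being computed in $\R^{n-k+1}$.
\item If $K$ is line-free, then $\Theta(K)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Continuity was noted above. For a cone $\hat C$, polar coordinates show that
$\mu_{\hat C}(B_r)$ is $\Theta(\hat C)$ times the area of an $n$-disc of radius
$r$. Hence $\Theta_R(\hat C)=\Theta(\hat C)$. In general,
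$\Theta_R(K)=\Theta_1(R^{-1}K)\to\Theta_1(\hat C(K))$.

(ii) The measure $\mu_{\hat C(K)}$ is the product of Lebesgue measure on $\R^k$
and $\mu_{\hat C(K')}$. Apply Fubini's theorem to the measure of $B_1$.

(iii) By Crofton's formula \cite[3.2.48]{Fe}, a rectifiable set
$\Sigma\subset\Sp^n$ of dimension $n-1$ meets a uniformly random great circle
$\gamma$ in $2\cH^{n-1}(\Sigma)/|\Sp^{n-1}|$ points on average. The set
$\hat\Gamma=\hat\Gamma(K)$ is convex and lies in an open hemisphere. If it has
interior, $\gamma\cap\p\hat\Gamma$ is an arc or has at most two points, and arcs
occur with probability zero since the average is finite. If it has no interior,
it lies in an open half of an equator, and almost every $\gamma$ meets it at most
once. In both cases $P(\hat\Gamma)\le|\Sp^{n-1}|$.
\end{proof}

\begin{lemma}\label{lem-split}
Let $\hat M_0$ be as in Theorem \ref{thm-exist}. Up to a rotation,
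$\hat M_0=\R^{n-m}\times\hat M_0'$, where $\hat M_0'\subset\R^{m+1}$ is line-free
and unbounded. Moreover $T\ge0$, and $T>0$ implies $m\ge2$.
\end{lemma}

\begin{proof}
Split off the largest linear subspace of $\hat C_0$. If $\hat M_0'$ were bounded,
$M_0$ would be homeomorphic to $\R^{n-m}\times\Sp^m$, which is not contractible.
If $m=0$, then $\hat M_0$ is a half-space. If $m=1$, then $\hat C(\hat M_0')$ is
a planar sector or a ray. In these cases $\Theta(\hat M_0)=1$. If $m\ge2$, then
$\Theta(\hat M_0)\le1$ by Lemma \ref{lem-theta}.
\end{proof}

We turn to the flow. Write $v=H^{-1}$ for the speed and
$\square=\p_t-v^2\Delta$. The standard evolution equations \cite{HI2} are
$\p_tg_{jk}=2vh_{jk}$ and
\begin{equation}\label{evol}
\p_t\,d\mu=d\mu,\qquad \square v=v^3|A|^2,\qquad
\square h_{jk}=v^2|A|^2h_{jk}-2v^3\nabla_jH\nabla_kH .
\end{equation}
On a convex solution $H^2/n\le|A|^2\le H^2$, and therefore
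\begin{equation}\label{boxv}
v/n\le\square v\le v .
\end{equation}
Since $\Delta F=-H\nu$, the restriction to $M_t$ of a smooth function $\psi$ on
$\R^{n+1}$ satisfies
\begin{equation}\label{boxpsi}
\square\psi=2v\la D\psi,\nu\ra-v^2\tr_{TM}D^2\psi .
\end{equation}

Dilations of space take solutions to solutions, without changing time. By the
comparison principle, a compact solution which starts in the interior of the
region bounded by another solution stays in that region. A smooth compact
strictly convex hypersurface generates a smooth solution for all $t\ge0$
\cite{Ge1,Ur1}, and this solution remains strictly convex \cite{Ur2}. Comparison
with spheres, whose radii grow like $e^{t/n}$, shows that it sweeps out the whole
exterior of $\hat M_0$. Its \emph{arrival time}
$u(x)=\min\{t\ge0:x\in\hat M_t\}$ is continuous, is smooth outside $\hat M_0$,
and satisfies $|Du|=H$ there.

\begin{lemma}\label{lem-H}
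On a smooth compact convex solution, $|A|\le H\le5n/\dist(x,\hat M_0)$ at every
point $x\in M_t$, $t>0$.
\end{lemma}

\begin{proof}
Let $r=\dist(x,\hat M_0)$, $c=1/(5nr)$ and $\eta=r^2-|F-x|^2$. Initially
$c\eta\le0<v$. At a first point where $v=c\eta$ we would have $|F-x|<r$,
$v\le cr^2$ and $\square v\le c\,\square\eta$. Then \eqref{boxv} and
\eqref{boxpsi} would give
\[
\frac vn\le c\,(2nv^2+4rv)\le(2nc^2r^2+4cr)\,v=\frac{22}{25}\,\frac vn ,
\]
which is absurd. So $v>c\eta$ everywhere, and at $x$ this says $v>r/(5n)$.
\end{proof}

\section{Upper bound of $(H|F|)^{-1}$ in a cone}\label{sec-speed}

\begin{proof}[Proof of Theorem \ref{thm-speed}]
A smooth hypersurface inside the cone cannot pass through the vertex, so
$F\ne0$. Let
\[
\psi(x)=\la x,e\ra-\delta|x|,\qquad w=v/\psi .
\]
On $M_t$ we have $\delta|F|\le\psi\le|F|$, $|D\psi|\le3/2$, and
$-\tr_{TM}D^2\psi\ge\delta(n-1)/|F|\ge\delta/|F|$. By \eqref{boxpsi},
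\[
\frac{\square\psi}\psi\ge\frac{\delta v^2}{|F|\,\psi}-\frac{3v}\psi
\ge\delta^2w^2-3w .
\]
Fix $t_1\in(0,t_0]$, and consider a point where $\sqrt t\,w$ attains its maximum
over $M\times[0,t_1]$. There $t>0$ and $\nabla w=0$, so by \eqref{boxv}
\[
0\le\frac1{2t}+\frac{\square w}w
=\frac1{2t}+\frac{\square v}v-\frac{\square\psi}\psi
\le\frac1{2t}+1+3w-\delta^2w^2
\le\frac1{2t}+\frac{11}{2\delta^2}-\frac{\delta^2}2w^2 .
\]
Thus $tw^2\le\delta^{-2}+11\delta^{-4}t_1$ at this point, and hence on all of
$M\times[0,t_1]$. Take $t=t_1$ and use $(H|F|)^{-1}\le w$.
\end{proof}

We will apply the theorem in the following form.

\begin{cor}\label{cor-speed}
Let $M_{i,t}$, $0\le t\le t_i$, be smooth compact convex solutions enclosing the
origin, with $\sup_it_i<\infty$. If $\hat M_{i,t_i}\to K$ and $K$ is line-free,
then there is a constant $C$ such that, for all large $i$,
\[
v\le C\,t^{-1/2}(1+|F|)\qquad\text{on }M_{i,t},\quad 0<t\le t_i .
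\]
\end{cor}

\begin{proof}
Choose $e$ and $\delta$ so that the open cone $V=\{\la x,e\ra>2\delta|x|\}$
contains $\hat\Gamma(K)$. Then $K\cap\p B_R\subset V$ for some $R$, and so
$\hat M_{i,t_i}\cap\p B_R\subset V$ for large $i$. Since $\hat M_{i,t_i}$ is
star-shaped about the origin, it lies in $B_R\cup V$, which lies in $V-ae$ for
some fixed $a>0$. The earlier sets $\hat M_{i,t}$ are smaller, so Theorem
\ref{thm-speed} applies to $M_{i,t}+ae$.
\end{proof}

\section{Existence and maximal time of non-compact solutions}\label{sec-exist}

We first construct a family of convex sets from any line-free initial set, and
find the time at which it fills $\R^{n+1}$. This needs no regularity of the
initial set. Theorems \ref{thm-exist} and \ref{thm-noext} then follow quickly.

Let $\hat M_0\in\cK$ be line-free, with $0\in\inte\hat M_0$. Compact convex sets
with smooth strictly convex boundary are dense among compact convex sets
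\cite[Section 3.4]{Sc}. We may therefore choose such sets $\hat M_{i,0}$ with
\[
\bar B_{r_0}\subset\hat M_{i,0}\subset\inte\hat M_{i+1,0},\qquad
\textstyle\bigcup_i\hat M_{i,0}=\inte\hat M_0 ,
\]
for some $r_0>0$. Let $M_{i,t}$ be the resulting solutions. They are nested by
the comparison principle. Define
\begin{equation}\label{limit}
\hat M_t=\overline{\textstyle\bigcup_i\hat M_{i,t}},\qquad
T^*=\inf\{t:\hat M_t=\R^{n+1}\}\in[0,\infty].
\end{equation}
The sets $\hat M_t$ are convex and increase with $t$. By convexity, each compact
subset of $\inte\hat M_t$ lies in $\hat M_{i,t}$ for large $i$. Write $M_{i,t}$
as the radial graph $\{\rho_i(\omega,t)\,\omega:\omega\in\Sp^n\}$. Then $\rho_i$
increases to the radial function $\rho$ of $\hat M_t$, which takes values in
$[r_0,\infty]$.

The area ratios obey a simple law.

\begin{lemma}\label{lem-area}
Put $G(s)=-s^{n+1}f'(s)\ge0$. For all $i$ and $R$,
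\begin{equation}\label{area}
\frac d{dt}\Bigl(e^{-t}\,\Theta_R(\hat M_{i,t})\Bigr)
=-e^{-t}\int_{\Sp^n}\frac v{\rho_i}\,G(\rho_i/R)\,d\omega\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Use $\p_t\,d\mu=d\mu$, $\p_t|F|=v\la F,\nu\ra/|F|$ and
$\la F,\nu\ra\,d\mu=\rho_i^{n+1}d\omega$.
\end{proof}

\begin{prop}\label{prop-main}
We have $T^*=-\ln\Theta(\hat M_0)$. For $t<T^*$ the set $\hat M_t$ is line-free
and $\Theta(\hat M_t)=e^t\,\Theta(\hat M_0)$.
\end{prop}

\begin{proof}
Since $\hat M_0$ is line-free, every line through the origin has a direction
$e\notin\hat C_0$. For such $e$, both $\dist(Re,\hat C_0)$ and
$\dist(Re,\hat M_0)$ tend to infinity with $R$, because
$R^{-1}\hat M_0\to\hat C_0$. Let $u_i$ be the arrival time of $M_{i,t}$.

\medskip
\emph{Step 1: $\hat M_t$ is line-free for $t<T^*$.} Suppose that $\hat M_t$
contains a line. Then $\pm e\in\hat C_t$ for some $e\notin\hat C_0$. Fix
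$y\in\R^{n+1}$ and $t'>t$. By Lemma \ref{lem-H},
$|Du_i|\le5n/\dist(\cdot,\hat M_0)$ outside $\hat M_0$. So there is $R$ such that
$u_i(Re+y)\le u_i(Re)+t'-t$ for all $i$. As $Re\in\inte\hat M_t$, we have
$u_i(Re)\le t$ for large $i$. Hence $Re+y\in\hat M_{t'}$, and since
$-e\in\hat C_{t'}$, also $y\in\hat M_{t'}$. Thus $\hat M_{t'}=\R^{n+1}$ for every
$t'>t$, which means $t\ge T^*$.

\medskip
\emph{Step 2: the area law, and $T^*\le-\ln\Theta(\hat M_0)$.} Fix $t_0<T^*$. By
Step 1, Corollary \ref{cor-speed} and the bound $|F|\ge r_0$, for large $i$
\begin{equation}\label{speed}
v\le C\,t^{-1/2}\rho_i\qquad\text{on }M_{i,t},\quad0<t\le t_0 .
\end{equation}
The function $G$ is continuous with compact support in $(0,\infty)$; set
$G(\infty)=0$. Integrating \eqref{area} and letting $i\to\infty$, we obtain
\[
0\le\Theta_R(\hat M_0)-e^{-t_0}\Theta_R(\hat M_{t_0})
\le C\int_0^{t_0}\!\!\int_{\Sp^n}t^{-1/2}\,
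G\bigl(\rho(\omega,t)/R\bigr)\,d\omega\,dt .
\]
Whether $\rho(\omega,t)$ is finite or infinite, the integrand vanishes for large
$R$. By dominated convergence,
$\Theta(\hat M_{t_0})=e^{t_0}\Theta(\hat M_0)$. Lemma \ref{lem-theta}(iii) now
gives $t_0\le-\ln\Theta(\hat M_0)$, and the inequality for $T^*$ follows. (If
$T^*=0$, it is just that lemma.)

\medskip
\emph{Step 3: $T^*\ge-\ln\Theta(\hat M_0)$.} We may assume $T^*<\infty$. Let
$\tau_i(r)=\max_{\bar B_r}u_i$ be the first time at which $\hat M_{i,t}$ contains
$\bar B_r$. If $t>T^*$ and $r$ is fixed, then $\tau_i(r)\le t$ for large $i$. If
$t<T^*$ and $r$ is large, then $\tau_i(r)>t$ for all $i$. Hence, if
$i_k\to\infty$ fast enough, the times $s_k=\tau_{i_k}(k)$ and
$t_k=\tau_{i_k}(2k)$ and the rescaled solutions
$L_{k,t}=k^{-1}\hat M_{i_k,t}$ satisfy
\[
s_k\to T^*,\qquad t_k\to T^*,\qquad L_{k,0}\to\hat C_0 .
\]
For large $k$, the distance from the origin to $\p L_{k,t}$ is $1$ at time $s_k$
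and $2$ at time $t_k$. Passing to a subsequence, we have $L_{k,t_k}\to L$, where
$B_2\subset L\ne\R^{n+1}$.

We claim that $L$ contains a line. Otherwise Corollary \ref{cor-speed} bounds
the speed of $\p L_{k,t}$ in $B_2$ by $Ct^{-1/2}$ for $t\le t_k$. But the point
nearest to the origin at time $s_k$ travels from $\p B_1$ to $\p B_2$ by time
$t_k$. So $1\le2C(\sqrt{t_k}-\sqrt{s_k})\to0$, a contradiction.

Thus there is $e\notin\hat C_0$ such that $L-Re=L$ for all $R$. If
$R_k\to\infty$ slowly enough, then
\[
L_{k,t_k}-R_ke\to L\qquad\text{and}\qquad\dist(R_ke,L_{k,0})\to\infty .
\]
By Lemma \ref{lem-H}, the second fundamental forms of the complete hypersurfaces
$\p L_{k,t_k}-R_ke$ tend to zero uniformly on bounded sets. Take points on them
converging to a point of $\p L$. Around these points the hypersurfaces contain
graphs over larger and larger tangent discs, and a subsequence of these graphs
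converges to a hyperplane. So $\p L$ contains a hyperplane, and
$\Theta(L)\ge1$ by Lemma \ref{lem-theta}(i). On the other hand, \eqref{area}
gives, for every $R$,
\[
\Theta_R(L)=\lim_{k\to\infty}\Theta_R(L_{k,t_k})
\le\lim_{k\to\infty}e^{t_k}\,\Theta_R(L_{k,0})
=e^{T^*}\Theta(\hat M_0).
\]
Letting $R\to\infty$, we conclude that $1\le e^{T^*}\Theta(\hat M_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
By Lemma \ref{lem-split}, $T\ge0$, and if $T>0$ then $m\ge2$. The product of
$\R^{n-m}$ with a solution in $\R^{m+1}$ is a solution with the same $\Theta$,
and it is not strictly convex if $m<n$. So it suffices to treat line-free
$\hat M_0$. We put the origin in its interior and define $\hat M_t$ by
\eqref{limit}. Proposition \ref{prop-main} gives $T^*=T$ and the formula for
$P(\hat\Gamma_t)$.

\medskip
\emph{Initial data.} Since $\bar B_{r_0}\subset\hat M_{i,t}$, convexity implies
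that $\la F,\nu\ra\ge r_0$ and that $1/\rho_i$ is $r_0^{-1}$-Lipschitz in
$\omega$. For $0<t\le t_0<T$ and large $i$, \eqref{speed} gives
\[
\bigl|\p_t(1/\rho_i)\bigr|=\frac v{\rho_i\la F,\nu\ra}
\le\frac C{r_0}\,t^{-1/2}.
\]
Hence $1/\rho_i\to1/\rho$ uniformly on $\Sp^n\times[0,t_0]$, the limit is
continuous, and $|1/\rho(\cdot,t)-1/\rho(\cdot,0)|\le C'\sqrt t$. In particular
$M_t\to M_0$ locally uniformly, and $\bigcap_{t>0}\hat M_t=\hat M_0$.

\medskip
\emph{$M_t$ is disjoint from $\hat M_0$ for $t>0$.} Let $x\in M_0$. Since $M_0$
is $C^1$, the sets $\lambda(\hat M_0-x)$ increase to a half-space as
$\lambda\to\infty$. The open half-space contains a closed unit ball whose center
is at distance less than $e^{t/n}$ from the origin. Scaling back, we find a ball
$\bar B_r(q)\subset\inte\hat M_0$ with $|x-q|<re^{t/n}$. Comparison with the
sphere evolving from $\p B_r(q)$ shows that $x\in\inte\hat M_t$.

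\medskip
\emph{Smoothness.} The set $U=\{(\omega,t):0<t<T,\ \rho(\omega,t)<\infty\}$ is
open. On a compact subset of $U$ and for large $i$, the points $\rho_i\omega$
stay in a bounded set at positive distance from $\hat M_0$. There
$|A|\le H\le C$ by Lemma \ref{lem-H}, and $H\ge C^{-1}$ by \eqref{speed}. So
$\varphi=\ln\rho_i$ and its derivatives $\nabla\varphi$, $\nabla^2\varphi$,
$\p_t\varphi$ on $\Sp^n$ are bounded independently of $i$. The function $\varphi$
solves
\[
\p_t\varphi=\frac{W^2}{n-\Delta\varphi
+W^{-2}\,\nabla^2\varphi(\nabla\varphi,\nabla\varphi)},
\qquad W^2=1+|\nabla\varphi|^2 .
\]
The denominator equals $\rho_iWH$, so it lies between two positive constants.
The equation is therefore uniformly parabolic along these solutions, and convex
in $\nabla^2\varphi$. Krylov's interior $C^{2,\alpha}$ estimate for such
equations \cite{Kr} and the Schauder estimates bound all derivatives. Hence
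$\rho_i\to\rho$ in $C^\infty_{loc}(U)$, and the hypersurfaces $M_t=\p\hat M_t$
are smooth and move with normal speed $1/H$, where $H>0$. They are closed
subsets of $\R^{n+1}$, hence complete. By \eqref{speed} the speed grows at most
linearly in $|F|$, so the normal trajectories exist on all of $(0,T)$ and give a
parametrization satisfying \eqref{imcf}.

\medskip
Strict convexity is Proposition \ref{prop-strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-noext}]
Assume $0\in\inte\hat M_0$, and split $\hat M_0$ as in Lemma \ref{lem-split}.
Choose a unit vector $e\in\{0\}\times\R^{m+1}$ with $\la x,e\ra>0$ on
$\hat C(\hat M_0')\setminus\{0\}$. For $\varepsilon>0$, the convex set
\[
K^\varepsilon=\hat M_0\cap\{x:1+\la x,e\ra\ge\varepsilon|x|\}
\]
is line-free and contains the origin in its interior. Its cone at infinity is
$\hat C_0\cap\{\la x,e\ra\ge\varepsilon|x|\}$. Since
$\hat C(\hat M_0')\ne\{0\}$, these cones increase to a dense subset of $\hat C_0$
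as $\varepsilon\to0$. By Lemma \ref{lem-theta}(i),
$\Theta(K^\varepsilon)\to\Theta(\hat M_0)$. So we can fix $\varepsilon$, $t$ and
$s>0$ with
\[
-\ln\Theta(K^\varepsilon)<t<t+s<T+\tau .
\]
Suppose that $N_t$ exists. The compact solutions which approximate
$K^\varepsilon$ start in the interior of $\hat N_s$, so at time $t$ they lie in
$\hat N_{t+s}$. By Proposition \ref{prop-main}, at that time they exhaust
$\R^{n+1}$. Hence $N_{t+s}$ is empty, a contradiction.
\end{proof}

\appendix
\section{Appendix: Strict convexity of solutions}

In \cite{CD}, the quotient of the least principal curvature by $H$ is shown to
be a viscosity supersolution. We work instead with
\[
\phi=\bigl(\kappa_1^{-1}+\dots+\kappa_n^{-1}\bigr)^{-1},
\]
where the $\kappa_j$ are the principal curvatures. This function is smooth on
strictly convex solutions. It extends continuously to the closed cone
$\{\kappa_j\ge0\}$, and it vanishes exactly on the boundary of that cone.

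\begin{lemma}\label{lem-phi}
On a smooth strictly convex solution with $n\ge2$,
\[
\square\phi\ge-4v^3|\nabla H||\nabla\phi|-\phi .
\]
\end{lemma}

\begin{proof}
Work in a principal orthonormal frame at a point. Put $r_j=1/\kappa_j$ and
$S=\sum r_j=1/\phi$, which is the trace of the inverse of the Weingarten map.
Write $H_j$, $S_j$, $\phi_j$ for first derivatives. The tensor
$h_{jkl}=\nabla_jh_{kl}$ is totally symmetric by the Codazzi equations, and
\[
H_l=\sum_kh_{kkl},\qquad S_j=-\sum_lr_l^2h_{jll}.
\]
By \eqref{evol},
$\square h^j_k=v^2|A|^2h^j_k-2v\,h^j_lh^l_k-2v^3\nabla^jH\nabla_kH$. With
$Q=\sum_{j,k,l}r_kr_l^2h_{jkl}^2$, this gives
\[
\square S=-\sum_lr_l^2\,\square h^l_l-2v^2Q
=2nv-v^2|A|^2S-2v^2\Bigl(Q-v\sum_lr_l^2H_l^2\Bigr).
\]
Expanding a square and using $v\sum\kappa_k=1$, we find
\begin{align*}
0&\le\sum_{j,k,l}r_kr_l^2\Bigl(h_{jkl}-v\kappa_k\delta_{jk}H_l
+\kappa_k\delta_{kl}\frac{S_j}S\Bigr)^2\\
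&=Q-v\sum_lr_l^2H_l^2-\frac{|\nabla S|^2}S-2v\sum_l\frac{r_l}SH_lS_l .
\end{align*}
Also $2nv\le2S/n\le S$, because $HS\ge n^2$. Therefore
\[
\square S\le S-2v^2\frac{|\nabla S|^2}S-4v^3\sum_l\frac{r_l}SH_lS_l .
\]
It follows that
\[
\square\phi=-\phi^2\,\square S-2v^2\phi^3|\nabla S|^2
\ge-\phi-4v^3\sum_l\frac{r_l}SH_l\phi_l ,
\]
and the lemma follows since $0<r_l/S\le1$.
\end{proof}

\begin{prop}\label{prop-strict}
If $\hat M_0$ is line-free, the solution constructed in the proof of Theorem
\ref{thm-exist} is strictly convex at each time $t_0\in(0,T)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-main}, $\hat M_{t_0}$ is line-free. So $M_{t_0}$ is
connected, and there is a non-empty open set of directions $\xi$ with
$\la\cdot,\xi\ra<0$ on $\hat\Gamma_{t_0}$. Each such linear function attains its
maximum on $\hat M_{t_0}$, so the Gauss image has interior. By Sard's theorem,
$\phi>0$ at some point of $M_{t_0}$.

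It remains to spread positivity, which we do with the usual barrier of the strong
maximum principle. Regard $\phi$ as a function on $U$. Let $\Omega\subset\Sp^n$
be a coordinate ball with $\bar\Omega\times\{t_0\}\subset U$. By connectedness,
it is enough to show for $y_0,y_1\in\Omega$ that $\phi(y_1,t_0)>0$ implies
$\phi(y_0,t_0)>0$.

The functions $\phi^{(i)}$ of the compact solutions converge to $\phi$ uniformly
near $\bar\Omega\times\{t_0\}$. By Lemma \ref{lem-phi} and the smooth convergence
of $\rho_i$, for large $i$ they satisfy there
\[
\mathcal L_i\phi^{(i)}:=\p_t\phi^{(i)}-a_i^{kl}\p_k\p_l\phi^{(i)}
+C|D\phi^{(i)}|+\phi^{(i)}\ge0,
\qquad\lambda\le(a_i^{kl})\le\lambda^{-1},
\]
with $C$ and $\lambda>0$ independent of $i$. Choose $r,b>0$ and $t_1<t_0$ close
to $t_0$ so that the $r$-neighborhood of the segment $[y_1,y_0]$ lies in
$\Omega$, and $\phi^{(i)}\ge br^4$ on $\bar B_r(y_1)\times\{t_1\}$ for large $i$.
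Let $\gamma$ be the affine path with $\gamma(t_1)=y_1$ and $\gamma(t_0)=y_0$, and
put
\[
q=r^2-|y-\gamma(t)|^2,\qquad\beta=b\,e^{-\Lambda(t-t_1)}q^2 .
\]
On the tube $\{q\ge0,\ t_1\le t\le t_0\}$ we have $|Dq|^2=4(r^2-q)$, so
\[
\mathcal L_i\beta\le b\,e^{-\Lambda(t-t_1)}
\bigl(-\Lambda q^2+C'q-8\lambda r^2\bigr),
\]
with $C'$ independent of $i$ and $\Lambda$. Fix $\Lambda$ so large that the
right side is negative. We have $\phi^{(i)}\ge\beta$ on the bottom and on the
side of the tube. At a negative minimum of $\phi^{(i)}-\beta$ we would get
$\mathcal L_i\phi^{(i)}\le\mathcal L_i\beta<0$, which is impossible. Hence
$\phi^{(i)}\ge\beta$ in the tube, and $\phi(y_0,t_0)\ge\beta(y_0,t_0)>0$.
\end{proof}

\end{document}
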